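\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compact Lipschitz retracts]{Compact Lipschitz retracts and subspaces of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $c_0$ and every $\ell_p$, $p\neq2$, have a subspace with no Lipschitz retraction onto a generating compact convex set. So does every Banach space which fails type $2-\ep$ or cotype $2+\ep$ for some $\ep>0$. Thus the question of Godefroy and Ozawa has a negative answer even among uniformly convex spaces. We then prove that a subspace of an $\ell_p$-sum of finite dimensional spaces, $1<p<\infty$, has such a retraction exactly when it is Lipschitz approximable. Finally, we construct a reflexive space which has such a retraction and fails the compact approximation property.
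\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with a question of Godefroy and Ozawa \cite{GO14}: does every separable Banach space admit a Lipschitz retraction onto a generating compact convex subset? H\'ajek and Medina constructed such a retraction in spaces with a finite dimensional decomposition \cite{HM21}. They also showed that a retraction onto a sufficiently flat set forces the bounded approximation property \cite{HM22}. Medina proved that an $\alpha$-H\"older retraction exists in every separable space for every $\alpha<1$ \cite{Med22}, and later found a space in which the Lipschitz constant cannot be close to $1$ \cite{Med23}.

A space with such a retraction is Lipschitz approximable, and hence approximable in the sense of Kalton (the definitions are given below). A recent preprint of OpenAI \cite{OAI26} exhibits a uniformly discrete metric space whose Lipschitz-free space is not approximable. A negative answer to the question follows from it, and we claim no priority for this bare fact. That space, however, has the Schur property, and its obstruction cannot occur in a reflexive space, since all spaces with separable dual are approximable \cite{Kal12}. Our proofs are independent of \cite{OAI26}.

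The first main result, Theorem \ref{A}, places counterexamples inside the classical spaces. If $Y$ is $c_0$, $\ell_p$ with $p\ne2$, or any space failing type $2-\ep$ or cotype $2+\ep$, then some separable subspace of $Y$ is not Lipschitz approximable. This is the same range of spaces $Y$ as in Szankowski's theorem on the approximation property \cite{Sza78}. There is even an example of type $2$ and of every cotype $q>2$. Together with an estimate from \cite{Med22}, this puts the H\"older theorem in its sharp form: a concave modulus $\omega$ can be attained in every separable space, or in every subspace of a given $\ell_p$ with $p\neq2$, if and only if $\omega(t)/t\to\infty$ as $t\to0$ (Corollary \ref{moduli}).

It is then natural to ask which spaces do have a retraction. In Section \ref{char} we prove that Lipschitz approximability is also sufficient for subspaces of $\ell_p$-sums of finite dimensional spaces, $1<p<\infty$ (Theorem \ref{B}). This class contains the reflexive counterexamples in $\ell_p$. We have not been able to decide whether the equivalence holds for all separable spaces.

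In Section \ref{noCAP} we show that the usual linear approximation properties are not necessary. There is a reflexive space with a generating compact convex Lipschitz retract which fails even the compact approximation property (Theorem \ref{C}). In particular, the assumption on the shape of the retract in \cite{HM22} cannot be dropped. Lipschitz approximable spaces without the approximation property were found by Godefroy \cite{God20}, who obtained them from the metric compact approximation property.

\subsection{Definitions and notation.}

Banach spaces are real, subspaces are closed, and $B_X$ is the closed unit ball. A subset of $X$ is \emph{generating} if its linear span is dense. A \emph{retraction} onto $K$ is a map into $K$ which fixes each point of $K$. We write $r:X\to B_X$ for the radial retraction, which is $2$-Lipschitz.

A separable space is \emph{Lipschitz approximable} (resp.\ \emph{approximable}) if its identity is the pointwise limit of an equi-Lipschitz (resp.\ equi-uniformly continuous) sequence of maps with relatively compact ranges. A space has the \emph{compact approximation property} if its identity can be approximated by compact operators uniformly on compact sets.

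We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the indices, vectors and operators involved. The following lemma is essentially known, see \cite{Med23}.

\begin{lemma}\label{easy}
A separable Banach space $X$ is Lipschitz approximable in each of the following cases.
\begin{enumerate}
\item There are equi-Lipschitz maps $f_j:B_X\to X$ with relatively compact ranges such that $f_j(x)\to x$ for all $x\in B_X$.
\item Some generating compact convex $K\subset X$ is a Lipschitz retract of one of its neighbourhoods.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a diagonal sequence of the maps $x\mapsto sf_j(r(x/s))$.

For (2), let $(x_k)_{k\ge1}$ be dense in $K$, and put $x_0=\sum_k2^{-k}x_k$ and $K_0=K-x_0$. Then $K_0$ contains both $x_k-x_0$ and $-2^{-k}(x_k-x_0)=\sum_{j\ne k}2^{-j}(x_j-x_0)$. Hence $\bigcup_{s>0}sK_0$ is dense in the closed span $H$ of $K_0$, which has codimension at most one. Let $P$ be a projection onto $H$, and let the retraction $R$ be defined on $x_0+\delta B_X$. The maps
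$$f_s(x)=s\Big(R\Big(x_0+\delta r\Big(\frac{Px}{s\delta}\Big)\Big)-x_0\Big)+s\,r\Big(\frac{x-Px}{s}\Big)$$
are equi-Lipschitz and have relatively compact ranges. For $x$ in a dense set, $f_s(x)=x$ for all large $s$.
\end{proof}

\section{Subspaces without compact Lipschitz retracts}\label{neg}

The goal of this section is the following theorem.

\begin{theorem}\label{A}
Let $Y$ be a Banach space which fails type $2-\ep$ or cotype $2+\ep$ for some $\ep\in(0,1)$. Then $Y$ has a separable subspace $X$ which is not Lipschitz approximable. In particular, no generating compact convex subset of $X$ is a Lipschitz retract of $X$, or of any of its neighbourhoods.
\end{theorem}

The space is a variant of Szankowski's (\cite{Sza78}, \cite[Section 1.g]{LT}), and the telescoping of traces goes back to Enflo \cite{Enf73}. Averaging the derivative of a Lipschitz map is also standard, see \cite{GK03}. The difficulty is that an averaged derivative of a map with compact range need not be a compact operator. We get around this by a Gaussian average whose effect on the trace is independent of the dimension.

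\subsection{The construction.}

Let $D_n=\{0,1\}^n$ and $D=\bigcup_{n\ge1}D_n$. The successors of $v\in D$ are $v0$ and $v1$. Let $e_v$ and $e_v^*$ be the unit vectors and coordinate functionals of $c_{00}(D)$, and put
\begin{align*}
\varphi_{v,1}&=e_v^*+e_{v0}^*,& w_{v,1}&=\tfrac16(2e_v-2e_{v0}+e_{v1}),\\
\varphi_{v,2}&=e_v^*+e_{v1}^*,& w_{v,2}&=\tfrac16(2e_v+e_{v0}-2e_{v1}),\\
\varphi_{v,3}&=e_v^*-e_{v0}^*-e_{v1}^*,& w_{v,3}&=\tfrac16(2e_v+e_{v0}+e_{v1}).
\end{align*}
Direct computation gives $\sum_c\varphi_{v,c}=3e_v^*$, $\varphi_{v,c}(w_{v,c})=0$ and
\begin{equation}\label{tensor}
\sum_{c=1}^3\varphi_{v,c}\otimes w_{v,c}=e_v^*\otimes e_v-\tfrac12\big(e_{v0}^*\otimes e_{v0}+e_{v1}^*\otimes e_{v1}\big).
\end{equation}

For $c\in\{1,2,3\}$ let
$$F_{n,c}=\{i\;:\;1\le i<n,\ i\equiv 3n+c \pmod 6\}.$$
Its cardinality differs from $n/6$ by at most $1$. If $|n-n'|\le1$ and $(n,c)\ne(n',c')$, then $F_{n,c}\cap F_{n',c'}=\emptyset$. An \emph{$F$-fibre} of $D_k$ is a maximal set of words that agree outside $F$.

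Fix $p\in[1,\infty]\setminus\{2\}$. We partition $D_n$ into \emph{$(n,c)$-blocks} as follows. If $p>2$, they are the $F_{n,c}$-fibres. If $p<2$, they are the maximal sets of words that agree on $F_{n,c}$.

\begin{fact}\label{comb}
Let $n\ge2$, let $I$ be an $F_{n,c}$-fibre of $D_n$, and let $w=\sum_{v\in I}\ep_vw_{v,c}$ with $\ep_v=\pm1$.
\begin{enumerate}
\item If $p>2$, then $I$ is an $(n,c)$-block. If $p<2$, it meets each $(n,c)$-block at most once.
\item The function $u\mapsto\varphi_{u,c'}(w)$ on $D_{n'}$ vanishes if $|n'-n|>1$ or $(n',c')=(n,c)$. Otherwise it is bounded by $1$ and supported on at most two sets of cardinality $|I|$. Each of these sets meets every $(n',c')$-block at most once if $p>2$, and lies in a single $(n',c')$-block if $p<2$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (1) is the definition. The vanishing in (2) follows by inspecting supports and from $\varphi_{v,c}(w_{v,c})=0$. Since $n\notin F_{n,c}$, the words in $I$ have distinct predecessors. So each $\varphi_{u,c'}$ is nonzero on at most one of the vectors $w_{v,c}$, $v\in I$, which gives the bound. For $n'=n-1,n,n+1$ the support lies, respectively, in the set of predecessors of $I$, in $I$, and in the set of successors of $I$. These sets consist of one or two $F_{n,c}$-fibres, and the last assertion follows from $F_{n,c}\cap F_{n',c'}=\emptyset$.
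\end{proof}

Let $Y_n$ be $\R^{D_n\times\{1,2,3\}}$ with the norm
$$\|y\|=\Big(\sum_{c=1}^3\ \sum_{J\text{ an $(n,c)$-block}}\Big(\sum_{v\in J}y(v,c)^2\Big)^{p/2}\Big)^{1/p},$$
with the usual change for $p=\infty$. Define $\Phi_n:c_{00}(D)\to Y_n$ by $\Phi_nx=(\varphi_{v,c}(x))_{v,c}$.

Now let $Y$ be as in Theorem \ref{A}. By the Maurey--Pisier theorem \cite{MP76}, there is $p\neq2$ such that $\ell_p$ is finitely representable in every finite codimensional subspace of $Y$. We use this $p$. By Dvoretzky's theorem each $Y_n$ embeds $2$-isomorphically into some $\ell_p^N$. Hence Mazur's construction of basic sequences gives a subspace of $Y$ with a finite dimensional decomposition $(U_nY_n)_n$, where the $U_n:Y_n\to Y$ are uniformly isomorphic embeddings.

We identify $x\in c_{00}(D)$ with $\sum_nU_n\Phi_nx$, and let $X$ be the closure of $c_{00}(D)$ in $Y$. We only need two properties of $X$:
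\begin{itemize}
\item $\|x\|\lesssim\sum_n\|\Phi_nx\|$ for $x\in c_{00}(D)$.
\item The $\Phi_n$ extend to uniformly bounded operators on $X$, and $\|\Phi_nx\|\to0$ uniformly on compact sets.
\end{itemize}
In particular $\varphi_{v,c}$ and $e_v^*$ extend to $X$, with the same linear relations.

\subsection{Traces and Gaussian vectors.}

Let $E_n=\operatorname{span}\{e_v:v\in D_n\}$. For a linear map $T$ into $X$ whose domain contains $E_n$, put
$$\tau_n(T)=2^{-n}\sum_{v\in D_n}e_v^*(Te_v).$$

\begin{lemma}\label{trace}
Let $\kappa=|1/p-1/2|$ and $n\ge2$. Every linear $T:E_n+E_{n+1}\to X$ satisfies
$$|\tau_n(T)-\tau_{n+1}(T)|\lesssim2^{-\kappa n/6}\|T\|.$$
\end{lemma}
\begin{proof}
By \eqref{tensor}, with independent random signs $\ep_v$,
\begin{equation}\label{signs}
\tau_n(T)-\tau_{n+1}(T)=2^{-n}\sum_{c}\sum_I\E\Big\langle\sum_{v\in I}\ep_v\varphi_{v,c},\,T\sum_{v\in I}\ep_vw_{v,c}\Big\rangle,
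\end{equation}
where $I$ runs over the $F_{n,c}$-fibres of $D_n$. By Fact \ref{comb}, if $p>2$ then the functional has norm $\lesssim|I|^{1/2}$ and the vector $\sum\ep_vw_{v,c}$ has norm $\lesssim|I|^{1/p}$. If $p<2$, these bounds are $|I|^{1-1/p}$ and $|I|^{1/2}$. In both cases the product is $|I|^{1-\kappa}$. For each $c$ there are $2^n/|I|$ fibres, and $|I|\ge2^{n/6-1}$.
\end{proof}

Let $(g_v)_{v\in D}$ be independent standard Gaussian variables, and put
$$\zeta_n=\sum_{v\in D_n}g_ve_v,\qquad \zeta_n^*=2^{-n}\sum_{v\in D_n}g_ve_v^*.$$
Then $\E\,\zeta_n^*(\zeta_n)=1$. Also $\zeta_n^*=y_n^*\circ\Phi_n$, where $y_n^*\in Y_n^*$ has coordinate $2^{-n}g_v/3$ at $(v,c)$.

\begin{lemma}\label{gauss}
For $n\ge2$ we have $\E\|\zeta_n\|\cdot\E\|y_n^*\|\lesssim1$.
\end{lemma}
\begin{proof}
Let $b=2^{n/6}$ if $p>2$, let $b=2^{5n/6}$ if $p<2$, and put $a=2^n/b$. For $k\in\{n-1,n\}$ there are $\lesssim a$ $(k,c)$-blocks, each with $\lesssim b$ elements.

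Suppose $(h_u)_{u\in D_k}$ are independent centred Gaussian variables of variance at most $2$. Then $\E\exp(\frac18\sum_{u\in J}h_u^2)\le2^{|J|/2}$ for every block $J$. By Jensen's inequality,
$$\E\max_J\sum_{u\in J}h_u^2\lesssim b+\log a\lesssim b.$$
So for every $q\in[1,\infty]$, the $\ell_q$-norm of $\big((\sum_{u\in J}h_u^2)^{1/2}\big)_J$ has expectation $\lesssim a^{1/q}b^{1/2}$.

For fixed $k$ and $c$ this applies to $h_u=\varphi_{u,c}(\zeta_n)$. Since $\Phi_k\zeta_n=0$ for all other $k$, we get $\E\|\zeta_n\|\lesssim a^{1/p}b^{1/2}$. With $q$ conjugate to $p$ we get $\E\|y_n^*\|\lesssim2^{-n}a^{1-1/p}b^{1/2}$. The product of the two bounds is $2^{-n}ab=1$.
\end{proof}

\subsection{The obstruction.}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $f_j:X\to X$ are $L$-Lipschitz, have relatively compact ranges and converge pointwise to the identity. By Lemma \ref{trace} there is $m\ge2$ such that
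\begin{equation}\label{close}
|\tau_m(T)-\tau_n(T)|\le\tfrac14
\end{equation}
whenever $n>m$ and $T:E_m+\dots+E_n\to X$ is linear with $\|T\|\le L$. By dominated convergence, some $f=f_j$ satisfies
$$\E\big|\zeta_m^*\big(f(\zeta_m)-\zeta_m\big)\big|\le\tfrac18.$$
Fix $\eta>0$ with $2L\eta\,\E\|\zeta_m^*\|\le\frac18$. From now on $m$, $f$ and $\eta$ do not change.

Given $n>m$, put $s_m=1$ and $s_n=\eta/\E\|\zeta_n\|$. Choose $s_k>0$ for $m<k<n$ so small that $\sum_{m<k<n}s_k\E\|\zeta_k\|\le\eta$. Let $\xi=\sum_{k=m}^ns_k\zeta_k$. Then $\xi-\zeta_m$ is independent of $(g_v)_{v\in D_m}$, and $\E\|\xi-\zeta_m\|\le2\eta$.

The map $x\mapsto\E f(x+\xi)$ on $E_m+\dots+E_n$ is $L$-Lipschitz. It is also smooth, being the convolution of a bounded continuous map with a Gaussian density. Its derivative $T$ at $0$ has norm at most $L$. Differentiating the density gives $Te_v=s_k^{-1}\E[g_vf(\xi)]$ for $v\in D_k$, and therefore
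$$\tau_k(T)=s_k^{-1}\,\E\,\zeta_k^*(f(\xi))\qquad(m\le k\le n).$$
For $k=m$ this yields
$$|\tau_m(T)-1|\le\E\big|\zeta_m^*\big(f(\zeta_m)-\zeta_m\big)\big|+L\,\E\|\zeta_m^*\|\,\E\|\xi-\zeta_m\|\le\tfrac14.$$
For $k=n$, Lemma \ref{gauss} yields
$$|\tau_n(T)|\le\frac{\E\|\zeta_n\|\,\E\|y_n^*\|}{\eta}\sup_{x\in X}\|\Phi_nf(x)\|\lesssim\frac1\eta\sup_{x\in X}\|\Phi_nf(x)\|.$$
Since $f(X)$ is relatively compact, the right-hand side tends to $0$ as $n\to\infty$. This contradicts \eqref{close}. The last assertion of the theorem follows from Lemma \ref{easy}.
\end{proof}

\begin{remark}
Define $Y_n$ with the exponent $p_n>2$ given by $1/p_n=1/2-1/(4\sqrt n)$, and take the closure of $c_{00}(D)$ in $(\sum Y_n)_{\ell_2}$. Since $|1/p_n-1/p_{n+1}|\le1/n$, exchanging neighbouring exponents alters the estimates above by bounded factors. So Lemma \ref{gauss} still holds, and Lemma \ref{trace} holds with the summable bound $2^{-\sqrt n/24}$. We obtain a space of type $2$ and of every cotype $q>2$ which is not Lipschitz approximable.
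\end{remark}

We can now determine the attainable moduli. The sufficiency part below is only a reading of the estimate in \cite{Med22}.

\begin{corollary}\label{moduli}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave, continuous and nondecreasing, with $\omega(0)=0$. Let $1\le p<\infty$, $p\ne2$. The following are equivalent.
\begin{enumerate}
\item Every separable Banach space has a retraction $R$ onto a generating compact convex set with $\|R(x)-R(y)\|\le\omega(\|x-y\|)$ for all $x,y$.
\item Every subspace of $\ell_p$ has such a retraction.
\item $\lim_{t\to0^+}\omega(t)/t=\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2). If (3) fails, then $\omega(t)\le Ct$ by concavity, so (2) fails by Theorem \ref{A}.

Assume (3), and choose a decreasing null sequence $(r_n)_{n\ge0}$ of positive numbers with $\omega(t)\ge1520\cdot20^{n+1}t$ for $0<t\le20r_n$. By \cite[Example 2.3 and Theorem 2.7]{Med22}, every separable space $X$ has a retraction $R$ onto a generating compact convex set $K\subset r_0B_X$ such that
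$$\|R(x)-R(y)\|\le1520\cdot20^{n}t,$$
where $t=\|x-y\|>0$ and $n=\min\{k\ge0:r_k\le t/20\}$. If $n\ge1$, then $t<20r_{n-1}$ and this bound is at most $\omega(t)$. If $n=0$, then $\|R(x)-R(y)\|\le2r_0\le\omega(20r_0)\le\omega(t)$.
\end{proof}

\section{Retractions in subspaces of $\ell_p$-sums}\label{char}

Throughout this section $1<p<\infty$ and $Z=(\sum_{n\ge1}Z_n)_{\ell_p}$, where $\dim Z_n<\infty$. We write $P_n$ for the projection onto the first $n$ summands, with $P_0=0$.

\begin{theorem}\label{B}
A subspace $X$ of $Z$ admits a Lipschitz retraction onto a generating compact convex subset if and only if it is Lipschitz approximable.
\end{theorem}

Necessity is Lemma \ref{easy}. So we assume that the identity of $X$ is a pointwise limit of $L$-Lipschitz maps with relatively compact ranges, where $L\ge1$. Call $f:X\to X$ \emph{admissible} if it is $L$-Lipschitz, has relatively compact range and $f(0)=0$. Admissible maps form a convex set.

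\subsection{Nonlinear cut-offs.}

We use a theorem of Johnson, Lindenstrauss, Preiss and Schechtman (\cite{JLPS02}, see also \cite[Chapter 4]{LPT12}). It holds in asymptotically uniformly smooth spaces, and so in $X$. \emph{Let $G$ be a Lipschitz map from a nonempty open set $U\subset X$ into a finite dimensional space, and let $\delta>0$. Then there are $y\in U$, $s>0$ and a bounded linear operator $A$ such that $\|G(y+h)-G(y)-Ah\|\le\delta\|h\|$ whenever $\|h\|\le s$.}

The next two lemmas are a nonlinear version of a convexity argument known for compact operators, see \cite{CJ85}.

\begin{lemma}\label{head}
For all $m\ge0$ and $\ep>0$ there is an admissible $g$ with $\|P_m(g(x)-x)\|\le\ep$ for all $x\in B_X$.
\end{lemma}
\begin{proof}
Let $E\subset X$ be finite dimensional and $0<\delta\le1$. Take a Lipschitz probability density $\rho$ on $E$ with compact support $S$, and take $M>0$ such that $\int|\rho(u-e)-\rho(u)|\,du\le M\|e\|$ for $e\in B_E$. Put $\eta=\delta/((L+1)M)$. Choose an $L$-Lipschitz $f$ with relatively compact range such that $\|f(u)-u\|\le\eta$ on $S+B_E$. Let $G(x)=\int_Ef(x+u)\rho(u)\,du$. For $\|y\|<\eta$ and $e\in B_E$,
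$$\|G(y+e)-G(y)-e\|=\Big\|\int_E\big(f(y+u)-u\big)\big(\rho(u-e)-\rho(u)\big)\,du\Big\|\le\delta\|e\|.$$
Apply the quoted theorem to $P_mG$ on $\{\|y\|<\eta\}$, obtaining $y$, $A$ and $s\le1$. The map $g(x)=(G(y+sx)-G(y))/s$ is admissible, and
$$\|P_mg(x)-Ax\|\le\delta\ \text{ on }B_X,\qquad\|g(e)-e\|\le\delta\ \text{ on }B_E.$$
In particular $\|A\|\le L+1$ and $\|(A-P_m)|_E\|\le2\delta$.

Do this with $\delta=1/k$ for an increasing sequence of subspaces $E$ with dense union. We obtain $g_k$ and $A_k$ with $A_k\to P_m|_X$ pointwise. Since $X$ is reflexive and $P_mZ$ is finite dimensional, $A_k\to P_m|_X$ weakly in $\mathcal L(X,P_mZ)$. By Mazur's theorem, some convex combination of the $A_k$ with $k\ge2/\ep$ is within $\ep/2$ of $P_m|_X$ in norm. The same convex combination of the $g_k$ is the required map.
\end{proof}

\begin{lemma}\label{cut}
For all $m\ge0$ and $\ep>0$ there are an admissible $f$ and a convex combination $\Lambda$ of projections $P_n$, $n\ge m$, such that $\|f(x)-\Lambda x\|\le\ep$ for all $x\in B_X$.
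\end{lemma}
\begin{proof}
Fix $N$ with $LN^{1/p-1}\le\ep/2$. By Lemma \ref{head} and compactness, choose integers $m=m_0<\dots<m_N$ and admissible maps $g_1,\dots,g_N$ such that, on $B_X$,
$$\|P_{m_{i-1}}(g_i(x)-x)\|\le\ep/4,\qquad\|(\Id-P_{m_i})g_i(x)\|\le\ep/4.$$
Then $g_i(x)-P_{m_{i-1}}x$ is within $\ep/2$ of $(P_{m_i}-P_{m_{i-1}})g_i(x)$. The latter vectors are disjointly supported and have norm at most $L$. So $f=\frac1N\sum_ig_i$ and $\Lambda=\frac1N\sum_iP_{m_{i-1}}$ are as required.
\end{proof}

\subsection{The compact convex set.}

Let $(u_i)$ be dense in $X$, and put $\ep_j=16^{-j-1}$ and $n_0=0$. Given $n_{j-1}$, let $f_j$ and $\Lambda_j$ come from Lemma \ref{cut} with $m=n_{j-1}$ and $\ep=\ep_j$. Then take $n_j>n_{j-1}$ so large that $\Lambda_j$ only involves projections $P_n$ with $n\le n_j$, and
$$\sup_{x\in X}\|(\Id-P_{n_j})f_i(x)\|\le\ep_{j+1},\qquad\|(\Id-P_{n_j})u_i\|\le2^{-j-1}\qquad(i\le j).$$
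Put $\Pi_k=P_{n_k}-P_{n_{k-1}}$ and
$$K=\{x\in X\;:\;\|\Pi_kx\|\le2^{-k}\text{ for all }k\ge1\}.$$
This set is compact, convex and contained in $B_X$. It contains a positive multiple of each $u_i$, so it is generating.

We have $\Pi_k\Lambda_j=\Pi_k$ for $k<j$, and $\Pi_k\Lambda_j=0$ for $k>j$. Hence the errors $\Delta_j(x)=f_j(x)-\Lambda_jx$ satisfy
\begin{equation}\label{err}
\|\Delta_j(x)\|\le\ep_j,\qquad\|\Pi_k\Delta_j(x)\|\le\ep_{\max\{j,k\}}\qquad(x\in B_X).
\end{equation}
For a real sequence $d=(d_j)$ of bounded variation with limit $d_\infty$, let $M_d=\sum_j(d_j-d_{j+1})\Lambda_j+d_\infty\Id$. Then
\begin{equation}\label{mult}
\Pi_kM_d=\big(d_k\Lambda_k+d_{k+1}(\Id-\Lambda_k)\big)\Pi_k.
\end{equation}
Note that $\Lambda_k$ acts on each $Z_n$ as a scalar in $[0,1]$.

\subsection{The retraction.}

For $x\in B_X$ and $k\ge1$ define
$$\beta_k(x)=2\sup_{i\ge1}4^{-(i-k)_+}\big(2^i\|\Pi_ix\|-1\big)_+,\qquad a_k(x)=\frac1{1+\beta_k(x)}.$$
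These numbers are finite, and
\begin{equation}\label{beta}
\beta_k\le\beta_{k+1}\le4\beta_k,\qquad a_k\|\Pi_kx\|\le2^{-k}\,\frac{1+a_k}2.
\end{equation}
The last inequality is a restatement of $2^k\|\Pi_kx\|\le1+\beta_k/2$. The sequence $a=(a_k)$ is nonincreasing, and we define $R:B_X\to X$ by
$$R(x)=\sum_{j\ge1}(a_j-a_{j+1})f_j(x)+a_\infty x=M_ax+\sum_{j\ge1}(a_j-a_{j+1})\Delta_j(x).$$
Since $K\subset B_X$, the next proposition applied to $R\circ r$ completes the proof of Theorem \ref{B}.

\begin{prop}
$R$ is an $(L+19)$-Lipschitz retraction from $B_X$ onto $K$.
\end{prop}
\begin{proof}
If $x\in K$, then all $a_j$ equal $1$, so $R(x)=x$.

Next let $x\in B_X$. By \eqref{mult} and \eqref{beta},
$$\|\Pi_kM_ax\|\le a_k\|\Pi_kx\|\le2^{-k}-2^{-k-1}(1-a_k).$$
Also by \eqref{beta}, $1-a_{j+1}\le4^{j+1-k}(1-a_k)$ for $j\ge k$. So \eqref{err} gives
\begin{align*}
\sum_j(a_j-a_{j+1})\|\Pi_k\Delta_j(x)\|&\le(1-a_k)\Big(\ep_k+\sum_{j\ge k}4^{j+1-k}\ep_j\Big)\\&=\tfrac{19}3\ep_k(1-a_k)\le2^{-k-1}(1-a_k).
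\end{align*}
Adding the two estimates shows that $R(x)\in K$.

Finally, let $x,y\in B_X$, and put $h=x-y$ and $d_k=a_k(x)-a_k(y)$. Then
\begin{align*}
R(x)-R(y)={}&\Big[\sum_j\big(a_j(x)-a_{j+1}(x)\big)\big(f_j(x)-f_j(y)\big)+a_\infty(x)h\Big]\\&+M_dy+\sum_j(d_j-d_{j+1})\Delta_j(y).
\end{align*}
The coefficients in the bracket are nonnegative with sum at most $1$, so the bracket has norm at most $L\|h\|$.

Put $H_k=\sum_i2^{-|i-k|}\|\Pi_ih\|$. By Young's inequality, $\|(H_k)_k\|_p\le3\|h\|$. From the definition, $|\beta_k(x)-\beta_k(y)|\le2^{k+1}H_k$, and so $|d_k|\le2^{k+1}H_ka_k(y)$. By \eqref{mult} and \eqref{beta},
$$\|\Pi_kM_dy\|\le(|d_k|+|d_{k+1}|)\|\Pi_ky\|\le2H_k+4H_{k+1}.$$
Thus $\|M_dy\|\le18\|h\|$. The remaining sum has norm at most $3\|h\|\sum_j(2^{j+1}+2^{j+2})\ep_j\le\|h\|$.
\end{proof}

\section{A retraction without the compact approximation property}\label{noCAP}

\begin{theorem}\label{C}
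There is a subspace of an $\ell_2$-sum of finite dimensional spaces which fails the compact approximation property and admits a Lipschitz retraction onto a generating compact convex subset.
\end{theorem}

From Willis \cite{Wil92} we borrow the idea of approximating the identity by a shift along a scale of norms. Here the shift will not be compact. Its image of the unit ball becomes relatively compact only after a nonlinear truncation of the large coordinates.

\subsection{The construction.}

For $n\ge0$ let $\mathcal H_n$ be the Hilbert space of functions on $(0,1]$ with the norm
$$|u|_n=\Big(\int_0^1u(t)^2\,t^{-2\sqrt n}\,\frac{dt}t\Big)^{1/2}.$$
These norms increase with $n$. Put $\gamma_n=2^{-\sqrt n}$ and $\delta_n=\gamma_{n+1}^2/(n+1)$. Let $\chi$ be the indicator function of $[1/2,1]$, so that $\gamma_n|\chi|_n\le1$.

For an integer $k>\sqrt n$, the polynomials divisible by $t^k$ are dense in $\mathcal H_n$. So for $n\ge1$ we may choose a polynomial $\chi_n\in\mathcal H_{n+1}$ with $|\chi_n-\chi|_{n+1}\le2^{-n}$. Put $\chi_0=0$, and let $V_n\subset\mathcal H_n$ be the span of the monomials occurring in $\chi_{n-1}$ or $\chi_n$. Then $\chi_n\in V_n\cap V_{n+1}$, and
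\begin{equation}\label{chi}
\gamma_k|\chi_n|_k\le2\qquad(0\le k\le n+1).
\end{equation}

Let $X_0$ be the space of finitely supported families $x=(x_v)_{v\in D}$ with $x_v\in V_n$ for $v\in D_n$. We use the expressions $\varphi_{v,c}$ of Section \ref{neg}, which now take polynomial values, and the blocks corresponding to $p=1$. For $n\ge1$ set
\begin{gather*}
A_n(x)=\max_{v\in D_n}|x_v|_0,\qquad B_n(x)=\gamma_n\Big(\sum_{v\in D_n}|x_v|_n^2\Big)^{1/2},\\
C_n(x)=\delta_n\sum_{c=1}^3\ \sum_{J\text{ an $(n,c)$-block}}\Big(\sum_{v\in J}|\varphi_{v,c}(x)|_n^2\Big)^{1/2},
\end{gather*}
and $N_n=A_n+B_n+C_n$. Let $X$ be the completion of $X_0$ under the norm $\|x\|=(\sum_nN_n(x)^2)^{1/2}$.

Each seminorm $N_n$ has a finite codimensional kernel. Hence $X$ is a subspace of an $\ell_2$-sum of finite dimensional spaces. The coordinates and the seminorms extend continuously to $X$. By Theorem \ref{B}, Theorem \ref{C} reduces to the two propositions below.

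\subsection{Linear approximation.}

\begin{prop}
$X$ fails the compact approximation property.
\end{prop}
\begin{proof}
Let $\psi(u)=\frac1{\log2}\int_{1/2}^1u(t)\,\frac{dt}t$. Then $\psi(\chi)=1$ and $|\psi(u)|\le2|u|_0$. For $v\in D_n$ and $u\in V_n$, the element $e_v\otimes u$ with single entry $u$ at $v$ satisfies
\begin{equation}\label{single}
\|e_v\otimes u\|\lesssim|u|_0+\gamma_n|u|_n.
\end{equation}
For $T\in\mathcal L(X)$ put
$$\tau_n(T)=2^{-n}\sum_{v\in D_n}\psi\big((T(e_v\otimes\chi_n))_v\big).$$
Then $\tau_n(\Id)=\psi(\chi_n)\to1$. By \eqref{chi} and \eqref{single}, the vectors $e_v\otimes\chi_n$, $v\in D_n$, are uniformly bounded. Since $A_n\to0$ uniformly on compact sets, $\tau_n(T)\to0$ for every compact $T$.

By \eqref{tensor},
\begin{align*}
\tau_n(T)-\tau_{n+1}(T)={}&2^{-n}\sum_{v\in D_n}\sum_c\psi\big(\varphi_{v,c}(T(w_{v,c}\otimes\chi_n))\big)\\&+2^{-n-1}\sum_{v\in D_{n+1}}\psi\big((T(e_v\otimes(\chi_n-\chi_{n+1})))_v\big).
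\end{align*}
The vectors in the second sum have norm $\lesssim2^{-n}$ by \eqref{single}. We group the first sum into fibres $I$ with random signs, as in \eqref{signs}. By Fact \ref{comb}, the functional $\sum_{v\in I}\ep_v\,\psi\circ\varphi_{v,c}$ has norm at most $2/\delta_n$. By Fact \ref{comb} and \eqref{chi}, the vector $\sum_{v\in I}\ep_vw_{v,c}\otimes\chi_n$ has norm $\lesssim|I|^{1/2}$.

Thus, for $n\ge2$, the functional $\tau_n-\tau_{n+1}$ is a finite sum $T\mapsto\sum_ix_i^*(Tx_i)$ with
$$\sum_i\|x_i^*\|\|x_i\|\lesssim2^{-n/12}(n+1)4^{\sqrt{n+1}}+2^{-n}.$$
These bounds are summable. Hence $\tau=\lim_n\tau_n$ has the form $T\mapsto\sum_{i=1}^\infty x_i^*(Tx_i)$ with $\sum_i\|x_i^*\|\|x_i\|<\infty$. Such a functional is continuous for uniform convergence on compact sets. It vanishes on the compact operators, while $\tau(\Id)=1$.
\end{proof}

\subsection{Nonlinear approximation.}

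\begin{prop}
$X$ is Lipschitz approximable.
\end{prop}
\begin{proof}
For $0<\theta<1$ define $S_\theta:X_0\to X_0$ by $(S_\theta x)_v(t)=x_v(\theta t)$. A change of variables gives
\begin{equation}\label{dil}
A_n(S_\theta x)\le A_n(x),\qquad(B_n+C_n)(S_\theta x)\le\theta^{\sqrt n}(B_n+C_n)(x).
\end{equation}
Choose an integer $j=j(\theta)\ge1/(1-\theta)$ such that $n\theta^{\sqrt n}\le1$ for all $n\ge j-1$. Let $\mu_n(s)=(1-1/(ns))_+$, with $\mu_n(0)=0$. This function is $n$-Lipschitz with values in $[0,1]$. For $x\in X_0\cap B_X$ and $v\in D_n$, put $\sigma(x)_v=\mu_n(|x_v|_0)x_v$ if $n\ge j$, and $\sigma(x)_v=0$ if $n<j$. Define
$$f_\theta(x)=S_\theta\big(x-\sigma(x)\big).$$

Let $x,y\in X_0\cap B_X$, and put $h=x-y$ and $z=\sigma(x)-\sigma(y)$. For $v\in D_n$ with $n\ge j$, the entry $x_v-\sigma(x)_v$ is the nearest point to $x_v$ in the ball of radius $1/n$ of $\mathcal H_0$. Hence
\begin{equation}\label{An}
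A_n(h-z)\le A_n(h)\ \text{ for all }n,\qquad A_n(x-\sigma(x))\le1/n\ \text{ for }n\ge j.
\end{equation}
For $v\in D_n$ we have $|z_v|_n\le|h_v|_n+n|h_v|_0|y_v|_n$. Since $B_n(y)\le1$, this gives $B_n(z)\le nN_n(h)$.

Now $\sum_{v\in D_n}|x_v|_0^2\le\gamma_n^{-2}$, and the same holds for $y$. So $z$ has at most $2n^2\gamma_n^{-2}$ nonzero entries in $D_n$. By the Cauchy--Schwarz inequality,
$$\sum_{v\in D_n}|z_v|_n\le\sqrt2\,n\gamma_n^{-2}B_n(z).$$
By the choice of $\delta_n$, it follows that
$$C_n(z)\le3\delta_n\Big(\sum_{v\in D_n}|z_v|_n+\sum_{v\in D_{n+1}}|z_v|_{n+1}\Big)\le3\sqrt2\,\big(B_n(z)+B_{n+1}(z)\big).$$
Therefore
\begin{equation}\label{BC}
(B_n+C_n)(z)\lesssim n\big(N_n(h)+N_{n+1}(h)\big),
\end{equation}
and the left-hand side vanishes for $n<j-1$.

Combining \eqref{dil}, \eqref{An} and \eqref{BC} with the choice of $j$, we get
$$N_n\big(f_\theta(x)-f_\theta(y)\big)\lesssim N_n(h)+N_{n+1}(h),$$
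with a constant independent of $\theta$. So the maps $f_\theta$ are equi-Lipschitz and extend to $B_X$. Taking $y=0$ in the same estimates gives
$$N_n(f_\theta(x))\lesssim\frac1n+n\theta^{\sqrt n}\qquad(n\ge j).$$
This bound is square summable and independent of $x$, so $f_\theta(B_X)$ is relatively compact.

Finally, let $x\in X_0\cap B_X$. For $\theta$ close to $1$ we have $\sigma(x)=0$, and so $f_\theta(x)=S_\theta x\to x$ as $\theta\to1$. By density, $f_\theta(x)\to x$ for all $x\in B_X$. Lemma \ref{easy} finishes the proof.
\end{proof}

\end{document}
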